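\documentclass[fleqn]{article}
\usepackage[utf8]{inputenc}
\usepackage[leqno]{amsmath}
\usepackage{amsthm,amssymb,lmodern,hyperref}

\def\dd{\hbox{-}}
\def\longbox#1{\parbox{0.85\textwidth}{#1}}
\newtheorem{theorem}{}[section]

\begin{document}

\title{A note on domes and simplicial cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chudnovsky, Scott, Seymour and Spirkl proved that in a claw-free graph with no
jewel, line wheel, short prism or seven-antihole, every hole has an edge whose
dome is a simplicial clique. We give a short proof of their theorem. It also
shows that line wheels and short prisms need not be excluded.
\end{abstract}

\section{Introduction}

We work with finite simple graphs, and ``contains'' always refers to induced
subgraphs. If $v$ is a vertex of a graph $G$, then $N(v)$ is its set of
neighbours, and $N[v]=N(v)\cup\{v\}$. We say that $(c;p,q,r)$ is a {\em claw} if
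$p,q,r$ are three pairwise non-adjacent neighbours of $c$. Induced cycles with
four or more vertices are called {\em holes}. A graph is {\em claw-free},
{\em chordal} or {\em even-hole-free} if it has no claw, no hole or no hole of
even length, respectively. A {\em simplicial clique} is a non-empty clique $K$
such that $N(v)\setminus K$ is a (possibly empty) clique for each $v\in K$, and
a vertex $v$ is {\em simplicial} if $N(v)$ is a clique.

Simplicial cliques play a part in the theory of quantum spin models. Elman,
Chapman and Flammia \cite{ECF} solved the models whose frustration graph is
even-hole-free and claw-free and has a simplicial clique; the condition on holes
was later removed in \cite{CEM}. The authors of \cite{ECF} asked whether their
third condition follows from the other two, and Chudnovsky, Scott, Seymour and
Spirkl \cite{CSSS} showed that it does:

\begin{theorem}\label{ehf}
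A non-null graph with no claw and no even hole has a simplicial clique.
\end{theorem}

The main theorem of \cite{CSSS} applies to the larger class of ``clean'' graphs,
and it says where the clique can be found. Our aim is to give a simpler proof of
that theorem. The proof yields a stronger statement, \ref{main}, in which only
claws, ``jewels'' and the ``seven-antihole'' are excluded; the definitions are
in Section~\ref{stronger}.

The proof in \cite{CSSS}, the only earlier one that we know of, enlarges a hole
to a maximal cyclic sequence of cliques, much like the buoys of Cameron,
Chaplick and Ho\`ang \cite{CCH}. Most of the work goes into describing the edges
between these cliques, routing paths through them, and determining how the other
vertices attach to them. We need none of these steps. Instead we fix one edge
and let the hole through it vary, so that we only ever look at how vertices
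attach to a single hole. Like \cite{CSSS}, we quote Dirac's theorem on chordal
graphs; everything else in the proof is given here.

One consequence is that the algorithm of \cite{CSSS} for finding a simplicial
clique is correct on a larger class of inputs; see \ref{alg}.

\section{A strengthening}\label{stronger}

The definitions in this section are those of \cite{CSSS}. Take a hole $H$ and a
further vertex $v$ with exactly four neighbours in $H$. The resulting graph is a
{\em jewel} if these four neighbours are consecutive in $H$ (we allow $H$ to
have length four), and a {\em line wheel} if they induce two disjoint edges. A
{\em short prism} is formed from a hole $h_1\dd h_2\dd h_3\dd h_4\dd h_1$ and a
disjoint path by joining one end of the path to $h_1,h_2$ and the other end to
$h_3,h_4$. The complement of the seven-vertex cycle is the
{\em seven-antihole}. A claw-free graph containing none of these four kinds of
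graph is {\em clean}. The following is observed in \cite{CSSS}.

\begin{theorem}\label{even}
Every jewel has an even hole, and so does the seven-antihole.
\end{theorem}

\begin{proof}
A jewel built on a hole of length $k\geq 5$ also has a hole of length $k-1$. The
remaining jewel and the seven-antihole have holes of length four.
\end{proof}

For an edge $ab$ put $X(ab)=N[a]\cap N[b]$. The {\em dome} of $ab$ is
\[
\{y\in X(ab): N(y)\setminus X(ab)\text{ is a clique}\}.
\]
Here is what we prove.

\begin{theorem}\label{main}
Suppose that $G$ is non-null and claw-free, and contains no jewel and no
seven-antihole.
\begin{enumerate}
\item If $G$ has no hole, then some vertex of $G$ is simplicial.
\item Each hole of $G$ has an edge whose dome is a simplicial clique.
\end{enumerate}
Hence there is a simplicial clique in $G$.
\end{theorem}

The main theorem of \cite{CSSS} is the special case in which $G$ is clean, and
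\ref{ehf} follows by \ref{even}. The line graph of $K_{3,3}$ satisfies the
hypotheses of \ref{main}, although it contains both a line wheel and a short
prism.

None of the three exclusions in \ref{main} can be dropped. As noted in
\cite{CSSS}, the seven-antihole and the square of the nine-vertex cycle are
claw-free and have no simplicial clique. The first contains no jewel, since its
holes have length four and its neighbourhoods induce paths. The second has no
hole of length four, and so contains no seven-antihole. Finally, $K_{3,3}$ has
no simplicial clique and, being triangle-free, no jewel or seven-antihole.

\section{The proof of the main theorem}

Let $H=h_1\dd\cdots\dd h_k\dd h_1$ be a hole of a graph $G$, with indices read
modulo $k$. Adapting terms from \cite{claws4}, we call a vertex $v$ of $G$
\begin{itemize}
\item a {\em clone of $h_i$} if $N[v]\cap V(H)=\{h_{i-1},h_i,h_{i+1}\}$;
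\item a {\em hat on $h_ih_{i+1}$} if $v$ is adjacent to $h_i$ and $h_{i+1}$, and
  to neither $h_{i-1}$ nor $h_{i+2}$;
\item a {\em centre} if $k=5$ and $v$ is adjacent to every vertex of $H$.
\end{itemize}
Thus $h_i$ is a clone of itself, and a hat is allowed further neighbours
elsewhere in $H$. If $x$ is a clone of $h_i$, then putting $x$ in the place of
$h_i$ gives a hole, which we denote by $H_x$. The three terms refer to $H$
unless another hole is named.

We need one lemma. Its first part is a variant of \cite[3.1]{CSSS}, and the
other two parts have analogues, for sequences of cliques, in the main proof of
that paper.

\begin{theorem}\label{nbrs}
Let $H=h_1\dd\cdots\dd h_k\dd h_1$ be a hole in a claw-free graph that contains
no jewel.
\begin{enumerate}
\item Every neighbour of $h_i$ is a clone, a centre, or a hat on $h_{i-1}h_i$ or
  on $h_ih_{i+1}$. In particular, a vertex adjacent to all of
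  $h_{i-1},h_i,h_{i+1}$ is a centre or a clone of $h_i$.
\item A centre is adjacent to every clone and every other centre, and to no hat.
\item Hats on two consecutive edges of $H$ are non-adjacent.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $v$ be a neighbour of $h_i$. The vertices of $H$ are clones, so we may assume
that $v\notin V(H)$. If $v$ is adjacent to all of $H$, then $k\leq 5$ since there
is no claw, and $k\neq 4$ since there is no jewel; so $v$ is a centre. Otherwise,
let $P$ be the maximal path of $H$ through $h_i$ with $V(P)\subseteq N(v)$. Since
$(h_i;h_{i-1},h_{i+1},v)$ is not a claw, $P$ has at least two vertices, and if it
has exactly two then $v$ is a hat as required. If $P$ has more, then $v$ has no
other neighbour in $H$, for such a neighbour would form a claw with $v$ and the
ends of $P$. Now four vertices in $P$ would give a jewel, and five or more a
claw, so $v$ is a clone. Thus \ref{nbrs}.1 holds.

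Next, let $u$ be a centre, and let $w\neq u$ be either a centre or a clone, say
of $h_2$. If $u,w$ are non-adjacent, then $h_2$ and the hole
$u\dd h_1\dd w\dd h_3\dd u$ form a jewel. And if $u$ is adjacent to a hat $v$,
say on $h_1h_2$, then $(u;v,h_3,h_5)$ is a claw. Thus \ref{nbrs}.2 holds.

Finally, suppose that a hat $x$ on $h_kh_1$ is adjacent to a hat $y$ on $h_1h_2$.
If each of them has only two neighbours in $H$, then $h_1$ and the hole
$x\dd y\dd h_2\dd\cdots\dd h_k\dd x$ form a jewel. So by symmetry we may assume
that $x$ has a neighbour $h_j$ with $3\leq j\leq k-2$; take $j$ minimum. Since
$(x;h_k,y,h_j)$ is not a claw, $y$ is adjacent to $h_j$. Now $y$ is adjacent to
the four consecutive vertices $h_j,x,h_1,h_2$ of the hole
$x\dd h_1\dd\cdots\dd h_j\dd x$, and so is a centre of that hole by
\ref{nbrs}.1. But $y$ is not adjacent to $h_3$. Thus \ref{nbrs}.3 holds.
\end{proof}

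In the proof below, the preference for an edge that carries a hat, and its use
in the last paragraph, come from \cite{CSSS}. The new points are that the hat
may belong to any hole through the edge, and that this gives \eqref{swap}.

\begin{proof}[Proof of \ref{main}]
Every non-null chordal graph has a simplicial vertex, by a theorem of Dirac
\cite{Dirac}. This is the first statement.

For the second, let $H$ be a hole. Call an edge of $G$ {\em capped} if some hole
through the edge has a hat on it. If no edge of $H$ is capped, let $ab$ be any
edge of $H$. Otherwise, let $ab$ be a capped edge of $H$, and replace $H$ by a
hole with a hat on $ab$; this is harmless, because the dome of $ab$ does not
depend on the hole. Write $H=h_1\dd\cdots\dd h_k\dd h_1$, where $h_1=a$ and
$h_2=b$. Reversing $H$ gives a symmetry between $h_1$ and $h_2$.

Let $X=X(ab)$, and let $K$ be the set of vertices in $X$ that are not centres.
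By \ref{nbrs}.1, $K$ consists of the clones of $h_1$, the clones of $h_2$, and
the hats on $h_1h_2$. We will show that $K$ is the dome of $ab$ and is a
simplicial clique.

\begin{equation}\label{hat}
\longbox{\emph{Let $x$ be a clone of $h_1$. If any edge of $H$ is capped, then
some vertex $v$ is both a hat of $H$ on $h_1h_2$ and a hat of $H_x$ on $xh_2$.}}
\end{equation}
By our choice, $H$ has a hat $v$ on $h_1h_2$. It is adjacent to $x$, because
$(h_2;v,x,h_3)$ is not a claw, and \eqref{hat} follows.

\begin{equation}\label{swap}
\longbox{\emph{If $x$ is a clone of $h_1$, then $N[x]\cap N[h_2]=X$.}}
\end{equation}
Otherwise we can write $\{x,h_1\}=\{s,t\}$ so that some $y\notin N[t]$ is
adjacent to both $s$ and $h_2$. Since $(h_2;t,y,h_3)$ is not a claw, $y$ is
adjacent to $h_3$ as well. Consider the hole $H_s$. There $t$ is a clone of $s$,
so $y$ is not a centre, by \ref{nbrs}.2; and hence $y$ is a clone of $h_2$, by
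\ref{nbrs}.1. Consequently the only neighbours of $y$ in $H_t$ are $h_2,h_3$. So
$y$ is a hat of $H_t$ on $h_2h_3$, and this edge is capped. Let $v$ be as in
\eqref{hat}. Then $v$ is adjacent to $s$, and is a hat of $H_t$ on $th_2$. By
\ref{nbrs}.3 applied to $H_t$, the vertices $v,y$ are non-adjacent, and so
$(s;h_k,v,y)$ is a claw. This contradiction proves \eqref{swap}.

\begin{equation}\label{clique}
\longbox{\emph{$K$ is a clique.}}
\end{equation}
Suppose that $x,y\in K$ are distinct and non-adjacent. Since $(h_1;h_k,x,y)$ is
not a claw, we may assume that $x$ is adjacent to $h_k$. Then $x$ is a clone of
$h_1$, and $y\in X\subseteq N[x]$ by \eqref{swap}. This contradiction proves
\eqref{clique}.

\begin{equation}\label{dome}
\longbox{\emph{$N(z)\setminus X$ is a clique for every $z\in K$.}}
\end{equation}
Suppose that $p,q\in N(z)\setminus X$ are distinct and non-adjacent. Each of
$h_1,h_2$ is adjacent to $p$ or $q$, since it is equal or adjacent to $z$ and
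there is no claw. As $p,q\notin X$, we may assume that $p$ is adjacent to $h_1$
and not to $h_2$, and $q$ is adjacent to $h_2$ and not to $h_1$. Since
$q\in N[z]\cap N[h_2]$, \eqref{swap} shows that $z$ is not a clone of $h_1$.
Similarly it is not a clone of $h_2$, so it is a hat on $h_1h_2$. By
\ref{nbrs}.3, $p$ is not a hat on $h_kh_1$, and so by \ref{nbrs}.1 it is a clone
of $h_k$. Similarly $q$ is a clone of $h_3$. Being adjacent to $z$, neither $p$
nor $q$ lies in $H$.

If $k=4$, then $z\dd h_3\dd h_1\dd q\dd p\dd h_2\dd h_4\dd z$ is an induced cycle
of the complement of $G$, and $G$ contains a seven-antihole. So $k\geq 5$. Then
$z$ has four consecutive neighbours in the hole
\[
p\dd h_1\dd h_2\dd q\dd h_4\dd\cdots\dd h_{k-1}\dd p,
\]
and is a centre of it by \ref{nbrs}.1. But $h_3$ is a clone of $q$ for this hole
and is not adjacent to $z$, contrary to \ref{nbrs}.2. Thus \eqref{dome} holds.

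\bigskip

A centre has two non-adjacent neighbours outside $X$, namely $h_3$ and $h_5$.
Together with \eqref{dome}, this shows that $K$ is the dome of $ab$.

Suppose that the clique $K$ is not simplicial, so that some $z\in K$ has two
non-adjacent neighbours $p,q\notin K$. At least one of $p,q$ is a centre, by
\eqref{dome}, and at most one is, by \ref{nbrs}.2; say $p$ is a centre and
$q\notin X$. By \ref{nbrs}.2, $z$ is not a hat, so we may assume that it is a
clone of $h_1$. Then $q$ is not adjacent to $h_2$, by \eqref{swap}. Since $p$ is
a centre of both $H$ and $H_z$, \ref{nbrs}.2 shows that $q$ is not a clone or a
centre for either hole. Hence, by \ref{nbrs}.1, $q$ is a hat of $H_z$ on $h_kz$;
and being adjacent to $h_k$, it is also a hat on some edge of $H$. So
\eqref{hat} provides a hat $v$ of $H_z$ on $zh_2$. Now \ref{nbrs}.2 and
\ref{nbrs}.3, applied to $H_z$, show that $(z;p,q,v)$ is a claw. This
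contradiction proves \ref{main}.
\end{proof}

\section{The algorithm}

Chudnovsky and Seymour \cite{cloning} showed how to find a simplicial clique in
polynomial time in any claw-free graph that has one. A simpler procedure for
clean graphs is given in \cite{CSSS}, and it extends without change.

\begin{theorem}\label{alg}
Given an $n$-vertex graph that satisfies the hypotheses of \ref{main}, one can
find a simplicial clique in time $O(n^5)$.
\end{theorem}

\begin{proof}
List the one-vertex sets and the domes of all edges. Each of these $O(n^2)$ sets
can be computed, and tested for being a simplicial clique, in time $O(n^3)$. By
\ref{main}, one of them passes the test.
\end{proof}

\end{document}
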